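\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\KO}{\mathit{KO}}
\newcommand{\KSp}{\mathit{KSp}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tate}{\widehat{H}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Real K--Theory of Bott Towers and Toric Manifolds]
{Discriminants and Real K--Theory\\ of Bott Towers and Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
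\keywords{Bott towers, discriminants, $KO$-theory, Thom classes, toric manifolds}

\begin{abstract}
We determine the ring $\KO^*(M)$ for every toric manifold $M$, in the sense of Davis and Januszkiewicz. For Bott towers we give generators and products in closed form, and so remove the parity hypotheses from the structure theorems of Civan and Ray. In general we describe the ring by families of symmetric matrices, indexed by the vertices of the orbit polytope, whose minors agree along its edges. A discriminant detects the torsion that complexification loses, and reduces the multiplication table to a finite calculation. The general result of Astey et al.\ requires the reduced $\KO$-theory to be torsion free; we make no such assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The groups $\KO^*(M)$ of a toric manifold have been known since Bahri and Bendersky \cite{BB} expressed them in terms of the action of $\mathit{Sq}^2$. Cai, Choi and Park \cite{CCP} later converted this answer into a combinatorial formula. The products have proved harder. Civan and Ray \cite{CR} found them for two families of Bott towers, the \emph{totally even} and the \emph{terminally odd}. Astey, Bahri, Bendersky, Cohen, Davis, Gitler, Mahowald, Ray and Wood \cite{A+} found them for toric manifolds whose reduced $\mathit{Sq}^2$-homology vanishes. These are the manifolds whose reduced $\KO$-theory is torsion free, so they include no Bott tower of positive height. When torsion is present, a product cannot in general be recovered from its complexification.

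Our aim is to remove all of these restrictions. Theorem \ref{bott} gives the $\KO_*$-algebra of every Bott tower in closed form. Theorems \ref{main} and \ref{graded} describe the graded ring of an arbitrary toric manifold in terms of its polytope and characteristic matrix. Theorem \ref{table} extracts generators, relations and products. At this level of generality, the structure constants are obtained from a finite calculation with determinants, rather than from a closed formula.

Several ingredients come from earlier work. We depend on Bousfield's lemma \cite{Bo}, whose value for $\KO$-rings was shown by Zibrowius \cite{Zi}. Our Thom classes extend those of \cite{CR}, and the plan of presenting $\KO^*(M)$ as a quotient of an equivariant ring follows \cite{A+}. Conditions along edges are familiar from Goresky, Kottwitz and MacPherson \cite{GKM}, and from Knutson and Rosu \cite{RK} in complex $K$-theory; here we impose them on minors. The discriminant is modelled on the classical invariant of quadratic forms. Liu, Liu and Xu \cite{LLX} have recently given an algorithm for a different invariant, the Chow--Witt ring of a smooth projective toric variety over a real closed field. Further calculations for Bott towers are announced in \cite{CR} as part of Dobson's thesis \cite{Do}, which we have not seen.

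All cohomology is unreduced, except that of Thom complexes. The coefficient rings are
\[
K_*=\bZ[z^{\pm1}]\qquad\text{and}\qquad
\KO_*=\bZ[e,x,y^{\pm1}]/(2e,\,e^3,\,ex,\,x^2-4y),
\]
where $z$, $e$, $x$ and $y$ have cohomological degrees $-2$, $-1$, $-4$ and $-8$. We write $c$ for complexification, $r$ for realification, and $[k]$ for $\{1,\dots,k\}$. Toric manifolds are those of \cite{DJ}. They are also called quasitoric, and include all smooth projective toric varieties.

The paper is arranged as follows. Section \ref{real} collects consequences of Bott's exact sequence, which we apply to Bott towers in Section \ref{towers}. In Section \ref{toric} we turn to arbitrary toric manifolds, and show that every real $K$-theory class is equivariant once the torus is made to act through its squaring map. Section \ref{forms} introduces forms over the polytope and their discriminants. The general structure theorem is proved in Section \ref{kotoric}, and Section \ref{tables} explains how to calculate with it.

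\section{Realification and Conjugation}\label{real}

In this section $G$ is a torus, possibly trivial, and $X$ is a compact $G$-space. We recall the relationship between its real and complex $K$-theory.

Bott's exact sequence \cite{At,AS} takes the form
\begin{equation}\label{bottseq}
\KO_G^{q+1}(X)\xrightarrow{\;e\;}\KO_G^{q}(X)\xrightarrow{z^{-1}c}
K_G^{q+2}(X)\xrightarrow{\;r\;}\KO_G^{q+2}(X)\xrightarrow{\;e\;}\KO_G^{q+1}(X).
\end{equation}
Conjugation satisfies $\overline z=-z$, and we have
\begin{equation}\label{rules}
cr(a)=a+\overline a,\qquad rc(\xi)=2\xi,\qquad r(\overline a)=r(a),\qquad
r(c(\xi)a)=\xi\,r(a).
\end{equation}
The values of $r(z^i)$ for $i=0,1,2,3$ are $2$, $e^2$, $x$, $0$, and $c(y)=z^4$. We write $r'(a)=r(z^{-2}a)$. Under the periodicity isomorphism $\KO_G^4(X)\cong\KSp_G(X)$, the map $r'$ is quaternionification, and $z^2c$ assigns to a quaternionic bundle its underlying complex bundle.

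The \emph{Witt groups} and \emph{Tate groups} of $X$ are
\[
W_G^{2i}(X)=\KO_G^{2i}(X)/\im r\quad\text{and}\quad
\tate_G^{2i}(X)=\frac{\{a\in K_G^{2i}(X):\overline a=a\}}{\{u+\overline u:u\in K_G^{2i}(X)\}}.
\]
We call the elements $u+\overline u$ \emph{norms}. Part (ii) below is Bousfield's lemma \cite[Lemma 4.7]{Bo}; we include a proof because we need it equivariantly.

\begin{lem}\label{bous}
Suppose that $K_G^1(X)=0$.
\begin{enumerate}
\item[(i)] Multiplication by $e$ induces an isomorphism $W_G^{2i}(X)\to\KO_G^{2i-1}(X)$. Multiplication by $e^2$ induces an isomorphism from $W_G^{2i}(X)$ to the kernel of $c$ on $\KO_G^{2i-2}(X)$.
\item[(ii)] Every self-conjugate element of $K_G^{2i}(X)$ has the form $c\xi+z^2c\xi'$, and this expression induces an isomorphism
\[
W_G^{2i}(X)\oplus W_G^{2i+4}(X)\longrightarrow\tate_G^{2i}(X).
\]
\item[(iii)] If $b\in K_G^0(X)$ and $\overline b=-b$, then $b=b_1+b_2$ with $r(b_1)=0$ and $r'(b_2)=0$.
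\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is immediate from \eqref{bottseq}. Since $e^2\xi=r(zc\xi)$, it shows that $\ker c\subseteq\im r$ in even degrees.

If $\overline a=a$, then $cr(z^{-1}a)=0$. So $r(z^{-1}a)=e^2\xi'=r(zc\xi')$ for some $\xi'$, and exactness gives $z^{-1}a-zc\xi'=z^{-1}c\xi$ for some $\xi$. Now suppose that $c\xi+z^2c\xi'=cr(u)$. Multiplying by $z^{-1}$ and applying $r$ gives $e^2\xi'=0$, so $\xi'=r(u')$ for some $u'$. Then $\xi-r(u-z^2u')$ lies in $\ker c$, so $\xi\in\im r$. This proves (ii).

For (iii), write the self-conjugate element $zb$ as $c\xi+z^2c\xi'$, and take $b_1=z^{-1}c\xi$ and $b_2=zc\xi'$.
\end{proof}

\section{$KO$-Theory of Bott Towers}\label{towers}

We now consider an arbitrary Bott tower, determined by integers $a(i,j)$ for $i<j$. We find a basis for its complex $K$-theory that is adapted to conjugation, and lift the self-conjugate basis elements to $\KO$-theory.

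In the conventions of \cite{CR}, the stage $M^j$ is the sphere bundle of $\bR\oplus\beta_j$ over $M^{j-1}$, where
$\beta_j=\gamma_1^{a(1,j)}\otimes\dots\otimes\gamma_{j-1}^{a(j-1,j)}$.
The collapse $M^j\to T(\beta_j)$ pulls the complex Thom class $t^K$ back to $g_j=z^{-1}(\gamma_j-1)$. We write $x_j=c_1(\gamma_j)$. The rings $H^*(M^k;\bZ)$ and $K^*(M^k)$ have the square-free monomials $x_Q$ and $g_Q$ as bases, for $Q\subseteq[k]$, and
\begin{equation}\label{krel}
x_j^2=\sum_{i<j}a(i,j)x_ix_j,\qquad g_j^2=z^{-1}(\beta_j-1)g_j,\qquad
\overline g_j=\gamma_j^{-1}g_j=\beta_j^{-1}g_j.
\end{equation}

For $Q\subseteq[k]$ we let $a(i,Q)$ be the sum of the $a(i,j)$ with $j\in Q$ and $j>i$. We call $Q$ \emph{even} if every $a(i,Q)$ is even. Otherwise we let $\ell(Q)$ be the largest $i$ for which $a(i,Q)$ is odd, and call $Q$ \emph{primary} if $\ell(Q)\notin Q$. In all cases we define
\[
\kappa_Q=\bigotimes_i\gamma_i^{\lfloor a(i,Q)/2\rfloor}\qquad\text{and}\qquad
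h_Q=\kappa_Q^{-1}g_Q\in K^{2|Q|}(M^k).
\]
It follows from \eqref{krel} that
\begin{equation}\label{hbar}
\overline h_Q=\Big(\prod_{a(i,Q)\text{ odd}}\gamma_i^{-1}\Big)h_Q.
\end{equation}

\begin{lem}\label{basis}
The elements $h_S$ for $S$ even, together with $h_Q$ and $\overline h_Q$ for $Q$ primary, form a $K_*$-basis for $K^*(M^k)$.
\end{lem}
\begin{proof}
Adding $\ell$ to a set, or removing it, does not change $a(i,Q)$ for $i\geq\ell$. So $Q\mapsto Q\cup\{\ell(Q)\}$ is a bijection from the primary sets to those that are neither even nor primary.

In the Atiyah--Hirzebruch filtration, $h_Q$ has leading term $x_Q$. If $Q$ is primary, \eqref{hbar} shows that $z^{-1}(h_Q-\overline h_Q)$ is represented by the sum of the $x_ix_Q$ for which $a(i,Q)$ is odd. By \eqref{krel} and induction on $i$, each $x_ix_Q$ is a combination of monomials $x_{Q\cup\{i'\}}$ with $i'\leq i$ and $i'\notin Q$. If we order subsets by the value of $\sum_{j\in Q}2^j$, the sum is therefore $x_{Q\cup\{\ell(Q)\}}$ plus earlier monomials. So these leading terms form a basis for $H^*(M^k;\bZ)$, and the result follows.
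\end{proof}

When $S$ is even, the bundle $V_S=\bigoplus_{j\in S}\beta_j$ over $M^k$ has determinant $\kappa_S^2$. It therefore has a $\mathit{Spin}$ structure, which is unique because $M^k$ is simply connected. Its Atiyah--Bott--Shapiro Thom class \cite{ABS} lies in $\KO^{2|S|}(T(V_S))$, and complexifies to $\kappa_S^{-1}$ times the product of the classes $t^K$. These Thom classes are multiplicative under direct sums.

A point $p\in M^k$ determines a point $\sigma_j(p)$ in the one-point compactification of the fibre of $\beta_j$ at $p$, for every $j$. The $\sigma_j$ with $j\in S$ combine to give a map $M^k\to T(V_S)$, and we let $d_S$ be the pullback of the Thom class. Thus $d_\varnothing=1$ and $c(d_S)=h_S$. For $Q$ primary and $i\in\bZ$, we define $n_{Q,i}=r(z^ih_Q)$.

\begin{thm}\label{bott}
For every Bott tower, we have
\[
\KO^*(M^k)=\bigoplus_{S\text{ even}}\KO_*\,d_S\;\oplus
\bigoplus_{Q\text{ primary}}\;\bigoplus_{i\in\bZ}\bZ\,n_{Q,i}.
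\]
Each $d_S$ generates a free $\KO_*$-module, and each $n_{Q,i}$ has infinite order and satisfies $en_{Q,i}=0$, $xn_{Q,i}=2n_{Q,i+2}$ and $yn_{Q,i}=n_{Q,i+4}$. The products are
\begin{align*}
d_S\,d_{S'}&=d_{S\triangle S'}\prod_{j\in S\cap S'}r(z^{-1}g_j),\\
d_S\,n_{Q,i}&=r(z^ih_Sh_Q),\\
n_{Q,i}\,n_{Q',i'}&=r\big(z^{i+i'}h_Q(h_{Q'}+(-1)^{i'}\overline h_{Q'})\big),
\end{align*}
where $S\triangle S'$ is the symmetric difference. Any realification is expressed in terms of the generators by Lemma \ref{basis} and the rules
\begin{equation}\label{reduce}
r(z^ih_S)=r(z^i)d_S\qquad\text{and}\qquad r(z^i\overline h_Q)=(-1)^in_{Q,i}.
\end{equation}
\end{thm}
\begin{proof}
The action of $\KO_*$ on the $n_{Q,i}$, the last two products, and \eqref{reduce} all follow from \eqref{rules}.

By Lemma \ref{basis}, the elements $z^{2p}h_S$ form a basis for the Tate groups over $\bZ/2$. Lemma \ref{bous}(ii) then shows that the $y^pd_S$ form a basis for the Witt groups. Together with \eqref{reduce} and Lemma \ref{bous}(i), this proves that the stated elements generate.

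Given a homogeneous relation between them, we apply $c$. By Lemma \ref{basis}, the coefficients of the $n_{Q,i}$ vanish and those of the $d_S$ lie in $\ker c$. So the relation is $e$ or $e^2$ times a sum of elements $y^pd_S$, and is trivial by Lemma \ref{bous}(i).

It remains to evaluate $d_Sd_{S'}$. The set $S\triangle S'$ is even, and
\[
V_S\oplus V_{S'}\cong V_{S\triangle S'}\oplus\bigoplus_{j\in S\cap S'}(\beta_j\oplus\beta_j)
\]
as $\mathit{Spin}$ bundles. So $d_Sd_{S'}=d_{S\triangle S'}\prod_j\vartheta_j$, where $\vartheta_j$ is the pullback of the Thom class of $\beta_j\oplus\beta_j$ along $(\sigma_j,\sigma_j)$.

We calculate $\vartheta_j$ universally, using the Hopf bundle $\zeta$ over $\CP^N$ for large odd $N$. Then $T(\zeta)=\CP^{N+1}$, whose reduced $\KO$-theory is torsion free \cite{Fu}. Its Hopf bundle $\zeta'$ satisfies $t^K=z^{-1}(\zeta'-1)$ and $\zeta t^K=\zeta't^K$. The restriction of the Thom class of $\zeta\oplus\zeta$ along the fibrewise diagonal complexifies to
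\[
\zeta^{-1}(t^K)^2=z^{-2}(\zeta'-2+\overline{\zeta'})=cr(z^{-1}t^K).
\]
It therefore equals $r(z^{-1}t^K)$, and $\vartheta_j=r(z^{-1}g_j)$.
\end{proof}

If $S\cap S'$ contains an element $j_0$, then \eqref{rules} rewrites $d_Sd_{S'}$ as the single realification
$r\big(z^{-1}g_{j_0}h_{S\triangle S'}\prod\gamma_j^{-1}g_j^2\big)$,
where the product is over the other elements of $S\cap S'$. So \eqref{krel} and \eqref{reduce} suffice to expand every product.

The two families of \cite{CR} are the extreme cases. In a totally even tower every subset is even, and $d_S=\prod_{j\in S}d_{\{j\}}$. In a terminally odd tower the even sets are $\varnothing$ and $\{1\}$, and the primary sets are $R\cup\{j\}$ with $j\geq2$ and $R\subseteq[j-2]$. A third kind of behaviour appears at height $3$.

\begin{exa}\label{mixed}
Let $a(1,2)=a(1,3)=1$ and $a(2,3)=0$. The even sets are $\varnothing$, $\{1\}$, $\{2,3\}$ and $\{1,2,3\}$, and the primary sets are $\{2\}$ and $\{3\}$. We have $\overline g_3=(1-zg_1)g_3$, $h_{\{2,3\}}=(1-zg_1)g_2g_3$ and $h_{\{1,2,3\}}=g_1g_2g_3$. Hence
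\[
n_{\{2\},0}\,n_{\{3\},0}=r\big(2h_{\{2,3\}}+zh_{\{1,2,3\}}\big)=4d_{\{2,3\}}+e^2d_{\{1,2,3\}}.
\]
The last term is nonzero, but is invisible to complexification.
\end{exa}

\section{Toric Structures}\label{toric}

For general toric manifolds we replace Thom classes by equivariant methods. In this section we describe the relevant complex $K$-theory, and compare equivariant with ordinary $\KO$-theory.

Let $M$ be a toric manifold over a simple $n$-polytope $P$, with facets $P_1,\dots,P_m$ and $n\times m$ characteristic matrix $\lambda$. For any face $F$, including $P$ itself, we let $\sigma(F)$ be the set of $j$ such that $F\subseteq P_j$. The rows of $\lambda$ span a lattice $L\subseteq\bZ^m$, which projects isomorphically onto $\bZ^{\sigma(v)}$ for every vertex $v$. We define
\[
\Pi=\bZ^m+\tfrac12L,\qquad \Pi_F=\Pi/\bZ^{[m]\setminus\sigma(F)},\qquad \Lambda_F=\bZ[\Pi_F].
\]
For a vertex $v$ we have $\Pi_v\cong\frac12L\cong\frac12\bZ^{\sigma(v)}$, which is torsion free. We write elements of these group rings as sums of monomials $t^\chi$, and let $t_1,\dots,t_m$ correspond to the standard basis of $\bZ^m$. Finally, we put
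\[
\Lambda=\bZ[\Pi]\Big/\Big(\prod_{j\in\rho}(t_j-1):\bigcap_{j\in\rho}P_j=\varnothing\Big)
\qquad\text{and}\qquad
J=\big(t^\chi-1:\chi\in\tfrac12L\big)\subseteq\Lambda.
\]
There are natural maps $\Lambda\to\Lambda_F\to\Lambda_G$ for $F\subseteq G$. They commute with the involution $\tau(t^\chi)=t^{-\chi}$, and we write $\Lambda^\pm=\{a\in\Lambda:\tau a=\pm a\}$.

\begin{lem}\label{split}
There are free abelian groups $N_G$, indexed by the faces of $P$, such that $\Lambda=\bigoplus_GN_G$ and $\Lambda_F=\bigoplus_{G\supseteq F}N_G$, and the natural maps are the projections. For any abelian group $A$, the group $\Lambda\otimes A$ is identified with the families $(\varphi_v\in\Lambda_v\otimes A)$ such that $\varphi_v$ and $\varphi_w$ agree in $\Lambda_F\otimes A$ whenever $v$ and $w$ are the ends of an edge $F$.
\end{lem}
\begin{proof}
Choose coset representatives $\omega$ for $\bZ^m$ in $\Pi$. Since $\bZ[t_j^{\pm1}]=\bZ\oplus(t_j-1)\bZ[t_j^{\pm1}]$, the ring $\bZ[\Pi]$ is the direct sum of the groups
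\[
N_\rho=\bigoplus_\omega t^\omega\prod_{j\in\rho}(t_j-1)\cdot\bZ[t_j^{\pm1}:j\in\rho],
\qquad\rho\subseteq[m].
\]
Passing to $\Lambda$ annihilates exactly those $N_\rho$ for which $\rho$ is not of the form $\sigma(G)$. Passing to $\Lambda_F$ annihilates those for which $\rho\not\subseteq\sigma(F)$. So we take $N_G=N_{\sigma(G)}$. The last assertion holds because the edge graph of every face is connected.
\end{proof}

Let $Z$ be the moment-angle manifold of $P$. It is a quotient of $T^m\times P$, and so contains a copy of $P$. The torus $\widehat T$ with character group $\Pi$ acts on $Z$ through its finite covering of $T^m$. The isotropy group of an interior point of a face $F$ has character group $\Pi_F$. The annihilator of $\frac12L$ maps isomorphically to the kernel of $\lambda\colon T^m\to T^n$, so it acts freely with quotient $M$. The quotient torus $T$ has character group $\frac12L$, and acts on $M$ by the \emph{square} of the usual action.

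Thus $T$-bundles over $M$ correspond to $\widehat T$-bundles over $Z$. In particular, every $\chi\in\Pi$ determines an equivariant line bundle, namely $Z\times\bC_\chi$.

For the usual action, the ring presentations in the next result are known \cite{DKU,SU}. The squared action is needed for the comparison of Tate groups.

\begin{prop}\label{kt}
We have $K_T^1(M)=0$, $K_T^0(M)=\Lambda$ and $K^0(M)=\Lambda/J$, with conjugation given by $\tau$. The forgetful map $\tate_T^{2i}(M)\to\tate^{2i}(M)$ is an isomorphism for all $i$.
\end{prop}
\begin{proof}
Order the vertices $v_1,v_2,\dots$ by a generic linear function. Let $\rho_l$ consist of those $j\in\sigma(v_l)$ for which the edge at $v_l$ that leaves $P_j$ is descending. The cell decomposition of \cite[Theorem 3.1]{DJ} filters $M$ by closed invariant subspaces $M_l$. The difference $M_l\setminus M_{l-1}$ is a complex representation $V_l$ with origin $v_l$ and weights $t_j^{\pm1}$, for $j\in\rho_l$.

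By the Thom isomorphism \cite{Se}, $K_T^1(V_l)=0$, and restriction to $v_l$ identifies $K_T^0(V_l)$ with the ideal of $\Lambda_{v_l}=R(T)$ generated by $u_l=\prod_{j\in\rho_l}(t_j-1)$. By induction, $K_T^1(M_l)=0$, and $K_T^0(M_l)$ injects into the product of the rings $\Lambda_v$ over its vertices.

As an element of $\bZ[\Pi]$, the product $u_l$ vanishes at all earlier vertices, because $v_l$ is the lowest vertex of $\bigcap_{j\in\rho_l}P_j$. So the $u_l$ form an $R(T)$-basis for $K_T^0(M)$, and their images form a $\bZ$-basis for $K^0(M)$. Hence $\bZ[\Pi]\to K_T^0(M)$ is onto. Its kernel consists of the elements that vanish at all vertices, so the presentations follow from Lemma \ref{split}.

The $R(T)$-module $K_T^0(V_l)$ is also generated by $u'_l=\prod_{j\in\rho_l}(t_j^{1/2}-t_j^{-1/2})$, which satisfies $\tau u'_l=\pm u'_l$. Since $\tau$ permutes the nontrivial characters of $T$ freely, the forgetful map $R(T)u'_l\to\bZ u'_l$ induces isomorphisms on the Tate cohomology of $\tau$. The five lemma completes the proof.
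\end{proof}

\begin{prop}\label{forget}
The forgetful map induces isomorphisms $W_T^{2i}(M)\cong W^{2i}(M)$. The map $\KO_T^*(M)\to\KO^*(M)$ is onto, and its kernel in degree $0$ is $r(J)$.
\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{kt} and the naturality of Lemma \ref{bous}(ii). Since $K_T^*(M)\to K^*(M)$ is onto, we obtain surjectivity in even degrees, and then in odd degrees by Lemma \ref{bous}(i).

An element of the kernel in degree $0$ has zero Witt class, so it has the form $r(u)$. By \eqref{bottseq} and surjectivity, $u$ has the same image in $K^0(M)$ as $z^{-1}c\xi$ for some $\xi\in\KO_T^{-2}(M)$. Then $u-z^{-1}c\xi$ lies in $J$, and has realification $r(u)$. The opposite inclusion is clear.
\end{proof}

\section{Forms over Polytopes}\label{forms}

We now construct a ring $\cG$ from $P$ and $\lambda$, together with a homomorphism $\KO_T^0(M)\to\cG$. We then classify the elements of $\cG$ by two invariants.

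A \emph{list} is a finite sequence $E=(\chi_1,\dots,\chi_N)$ in $\Pi$, and its \emph{class} is $[E]=\sum t^{\chi_i}\in\Lambda$. We write $-E$ for the list of negatives, $E\oplus E'$ for concatenation, and $E\otimes E'$ for the list of all sums $\chi_i+\chi'_j$. We also regard $E$ as a sum of equivariant line bundles.

Let $U\colon E\to E'$ be a complex matrix, with columns indexed by $E$ and rows by $E'$. For $\mu\in\Pi_F$, we let $U[F,\mu]$ be the submatrix formed by the rows and columns whose indices map to $\mu$. We call $U$ \emph{$F$-adapted} if it is invertible and all its nonzero entries lie in these blocks. It is then $G$-adapted for every $G\supseteq F$, and
\begin{equation}\label{blocks}
\det U[G,\mu]=\pm\prod_{\nu\mapsto\mu}\det U[F,\nu].
\end{equation}
The sign is independent of $U$, and is positive when $E=E'$. Empty determinants equal $1$.

A \emph{matching} $U\colon E\to E'$ is a family of $v$-adapted matrices $U_v$, one for each vertex $v$, such that
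\begin{equation}\label{edge}
\det U_v[F,\mu]=\det U_w[F,\mu]
\end{equation}
for every edge $F$ with ends $v$ and $w$, and every $\mu\in\Pi_F$. Matchings are closed under composition, inversion, block sum, Kronecker product, and transposition $U^t\colon-E'\to-E$. For the Kronecker product, note that $(U_v\otimes U'_v)[F,\mu]$ is a fixed rearrangement of the block sum of the matrices $U_v[F,\nu]\otimes U'_v[F,\mu-\nu]$. Reorderings of a list are matchings, and matched lists have the same class by Lemma \ref{split}.

We write $\Lambda\otimes\Cx$ additively, and let $\tau$ act on the first factor only. For a $v$-adapted matrix $U_v\colon E\to E$ we define
\[
\Det_vU_v=\sum_{\mu\in\Pi_v}t^\mu\otimes\det U_v[v,\mu]\;\in\;\Lambda_v\otimes\Cx.
\]
By Lemma \ref{split} and \eqref{blocks}, a family of such matrices is a matching precisely when these elements define an element $\Det U$ of $\Lambda\otimes\Cx$. This determinant is additive under composition and block sum, and is invariant under conjugation by matchings. It satisfies
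\begin{equation}\label{detrules}
\Det U^t=\tau\Det U\qquad\text{and}\qquad\Det(U\otimes1_{E'})=[E']\Det U.
\end{equation}

A \emph{form} on $E$ is a matching $\Phi\colon E\to-E$ with $\Phi^t=\Phi$, and a \emph{skew form} is one with $\Phi^t=-\Phi$. Two forms are \emph{isometric} if $\Phi=U^t\Phi'U$ for some matching $U$. For example, $E\oplus-E$ carries the constant \emph{hyperbolic} forms
\[
H_+=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
H_-=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We define $\cG=\cG(P,\lambda)$ to be the Grothendieck ring of isometry classes of (symmetric) forms, under block sum and Kronecker product. The class of the underlying list gives a ring homomorphism $\cl\colon\cG\to\Lambda^+$.

To relate $\cG$ to vector bundles, we restrict them to $P\subseteq Z$. An equivariant bundle isomorphism $E\to E'$ is then the same as a continuous matrix function $U$ on $P$ such that $U(p)$ is $F$-adapted whenever $p\in F$. We call $U$ \emph{flat} if every $\det U(p)[F,\mu]$ is constant on $F$. Flatness is preserved by the operations above, and the values of a flat isomorphism at the vertices form a matching.

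By polar decomposition, real equivariant bundles are classified by their complexifications together with a nonsingular invariant symmetric form. Quaternionic bundles correspond to skew forms in the same way. We refer to these as \emph{bundle forms}. The maps $r$ and $r'$ correspond to $H_+$ and $H_-$.

\begin{lem}\label{flat}
\leavevmode
\begin{enumerate}
\item[(i)] If $[E]=[E']$, there is a flat isomorphism $E\oplus E_0\to E'\oplus E_0$ for some list $E_0$.
\item[(ii)] Every element of $\KO_T^0(M)$, or of $\KSp_T(M)$, is a difference of flat bundle forms on lists.
\item[(iii)] If two flat bundle forms represent the same element of $\KO_T^0(M)$, or of $\KSp_T(M)$, they admit a flat isometry after a common hyperbolic form is added.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C(F)$ be the group of continuous maps $F\to\Cx$, modulo constants. It is uniquely divisible because $F$ is convex. Let $D$ be the group of families $\delta_F\in\Lambda_F\otimes C(F)$ such that $\delta_F$ and $\delta_G$ agree in $\Lambda_G\otimes C(F)$ whenever $F\subseteq G$. By \eqref{blocks}, a bundle isomorphism $U$ has a \emph{variation} $\var U\in D$, with components $\sum_\mu t^\mu\otimes\det U[F,\mu]$. It vanishes exactly when $U$ is flat, is additive under composition and block sum, and satisfies $\var U^t=\tau\var U$.

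Lemma \ref{split} gives $D=\bigoplus_GN_G\otimes C(G)$, so $D$ is uniquely divisible. Every face is a retract of $P$, so $\bZ[\Pi]\otimes C(P)\to D$ is onto. Therefore every element of $D$ is the variation of a diagonal automorphism of some list.

We recall that every equivariant bundle over $M$ is a summand of a product bundle $M\times V$ \cite{Se}. Every complex representation $V$ of $T$ is a list, and twice any bundle form is hyperbolic.

For (i), Proposition \ref{kt} gives an isomorphism $U$ after a list is added to both sides. We then add an automorphism with variation $-\var U$.

For (ii), let $B$ be a bundle with a form. By Proposition \ref{kt}, $B\oplus E_1$ is isomorphic to a list for some list $E_1$. Adding the hyperbolic form on $E_1\oplus-E_1$ therefore gives a bundle form $\Phi$ on a list, and $\tau\var\Phi=\var\Phi$. Choose an automorphism $A$ with $\var A=-\frac12\var\Phi$. Then $\Phi\oplus(A\oplus1)^tH_\pm(A\oplus1)$ is flat, and differs from $B$ by hyperbolic forms on lists.

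For (iii), the two forms admit an isometry $U$ after a common hyperbolic form on a list is added. Since both are flat, $(1+\tau)\var U=0$. Choose $A$ with $\var A=-\frac12\var U$. Then $A\oplus(A^t)^{-1}$ is an isometry of $H_\pm$ with variation $(1-\tau)\var A=-\var U$, and we add it to $U$.
\end{proof}

By parts (ii) and (iii), evaluating flat bundle forms at the vertices defines a ring homomorphism
\[
\Theta\colon\KO_T^0(M)\longrightarrow\cG,\qquad\text{with}\quad\cl\circ\,\Theta=c.
\]
The composite $H=\Theta\circ r\colon\Lambda\to\cG$ is given explicitly by $H([E])=(E\oplus-E,H_+)$.

Part (i) has two further consequences. First, every element of $\ker\cl$ can be written as $(E,\Phi)-(E,\Phi')$, using a single list. Second,
\begin{equation}\label{stable}
[E]\in\cl(\cG)\quad\Longleftrightarrow\quad
E\oplus E_0\oplus-E_0\text{ carries a form, for some }E_0.
\end{equation}
Indeed, if $[E]=[E_1]-[E_2]$ and both $E_1$ and $E_2$ carry forms, then $E\oplus E_2\oplus-E_2$ has the same class as $E_1\oplus E_2$. The converse holds because $\cl(\cG)$ contains all norms.

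We shall use the exact sequence
\[
0\longrightarrow\Lambda\longrightarrow\Lambda\otimes\bC
\xrightarrow{\ \exp\ }\Lambda\otimes\Cx\longrightarrow0,
\]
where $\exp$ is induced by $s\mapsto\exp(2\pi is)$. Its connecting homomorphism is an isomorphism
\begin{equation}\label{tateiso}
\frac{(\Lambda\otimes\Cx)^\tau}{(1+\tau)(\Lambda\otimes\Cx)}\;\cong\;
\frac{\Lambda^-}{(1-\tau)\Lambda},\qquad\exp\theta\longmapsto\theta-\tau\theta,
\end{equation}
whose inverse sends $b$ to $b\otimes(-1)$. We define the \emph{discriminant} of $(E,\Phi)-(E,\Phi')$ to be the class of $\Det(\Phi'^{-1}\Phi)$ in this group.

\begin{prop}\label{disc}
The discriminant is an isomorphism $\ker\cl\to\Lambda^-/(1-\tau)\Lambda$. If $\iota(b)$ denotes the element with discriminant $b$, then $g\,\iota(b)=\iota(\cl(g)b)$ for every $g\in\cG$.
\end{prop}
\begin{proof}
The transpose of $\Phi'^{-1}\Phi$ is its conjugate by $\Phi$, so its determinant is $\tau$-invariant. If $\Phi=U^t\Phi'U$, then $\Det(\Phi'^{-1}\Phi)=(1+\tau)\Det U$. Now suppose that $(E,\Phi)-(E,\Phi')$ equals $(E_1,\Phi_1)-(E_1,\Phi_1')$ in $\cG$. Then $\Phi\oplus\Phi_1'\oplus\Psi$ and $\Phi'\oplus\Phi_1\oplus\Psi$ are isometric forms on the same list, for some $\Psi$. So the discriminant is well defined, and it is clearly additive.

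To prove injectivity, suppose that $\Det(\Phi'^{-1}\Phi)=(1+\tau)\psi$. We realise $\psi$ as $\Det A$ for a constant diagonal automorphism $A$ of some list. After adding $H_+$ to $\Phi$ and $(A\oplus1)^tH_+(A\oplus1)$ to $\Phi'$, we may assume that $\Det(\Phi'^{-1}\Phi)=0$.

We now construct an isometry $U_v$ at each vertex. For each pair $\{\mu,-\mu\}$ of nonzero elements of $\Pi_v$, we take $U_v$ to be $\Phi_v'^{-1}\Phi_v$ on the block $\mu$ and the identity on the block $-\mu$. On the block $0$ we have two nonsingular symmetric complex matrices with the same determinant. Any isometry between them has determinant $\pm1$, and we correct the sign by a reflection. Thus $\Det_vU_v=0$ for every $v$. So $U$ is a matching, and $\Phi=U^t\Phi'U$.

To prove surjectivity, let $\varphi\in\Lambda\otimes\Cx$ be $\tau$-invariant. Choose a list $E$ that contains, at every vertex $v$, every weight in the support of $\varphi_v$. There are diagonal matrices $B_v$ on $E\oplus-E$ such that $(1+\tau)\Det_vB_v=\varphi_v$. To find them, we use one weight from each pair $\{\mu,-\mu\}$, and a square root at the weight $0$. The symmetric matrices $\Phi_v=B_vH_+B_v$ satisfy $\Det_v(H_+^{-1}\Phi_v)=\varphi_v$. So $H_+^{-1}\Phi$ is a matching, $\Phi$ is a form, and $\Phi-H_+$ has discriminant $\varphi$.

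The product formula follows from \eqref{detrules}.
\end{proof}

\section{$KO$-Theory of Toric Manifolds}\label{kotoric}

The ring $\cG$ is in general larger than $\KO_T^0(M)$, and we now identify the difference. We need two lemmas, both of which compare symmetric forms with skew forms.

\begin{lem}\label{image}
We have $\cl(\cG)=c(\KO_T^0(M))$.
\end{lem}
\begin{proof}
One inclusion follows from $\cl\circ\,\Theta=c$. For the other, let $a\in\cl(\cG)$, and write $a=c\xi+z^2c\xi'$ by Lemma \ref{bous}(ii). It suffices to prove that $z^2c\xi'$ is a norm.

By Lemma \ref{flat}(ii), $z^2c\xi'=[E_1]-[E_2]$ for lists carrying skew forms. So $E=E_1\oplus E_2$ carries a skew form $\Psi$, and $[E]$ differs from $z^2c\xi'$ by a norm. Therefore $[E]\in\cl(\cG)$. By \eqref{stable}, after adding a hyperbolic skew form we may assume that $E$ also carries a symmetric form $\Phi$.

The transpose of $\Phi^{-1}\Psi$ is conjugate to $-\Phi^{-1}\Psi$. So $\varphi=\Det(\Phi^{-1}\Psi)$ satisfies $\tau\varphi-\varphi=[E]\otimes(-1)$. Writing $\varphi=\exp\theta$, we obtain $\tau\theta-\theta=\frac12[E]+u$ for some $u\in\Lambda$. Applying $1+\tau$ gives $[E]=-(1+\tau)u$, as required.
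\end{proof}

\begin{lem}\label{key}
If $b\in\Lambda$ and $r'(b)=0$, then $b\in\Lambda^-$ and $H(b)=\iota(b)$.
\end{lem}
\begin{proof}
The first assertion follows by applying $c$. Write $b=[E]-[E']$. By Lemma \ref{flat}(iii), after enlarging $E$ and $E'$ by a common list, there is a matching $U\colon E\oplus-E\to E'\oplus-E'$ such that $U^tH_-U=H_-$.

Let $S$ and $S'$ be the automorphisms $1\oplus(-1)$ of these two lists. Then $H_+=H_-S$ on the first and $H_+=H_-S'$ on the second, so $U^tH_+U=H_-U^{-1}S'U$. Hence $H(b)$ is the difference of the forms $H_-S$ and $H_-U^{-1}S'U$ on $E\oplus-E$. Its discriminant is
\[
\Det S-\Det S'=\big([-E]-[-E']\big)\otimes(-1)=b\otimes(-1).\qedhere
\]
\end{proof}

We let $\cN=\{\iota(b)-H(b):b\in\Lambda^-\}$. Like $\cG$ and $H(J)$, this subgroup is defined by $P$ and $\lambda$ alone.

\begin{thm}\label{main}
For every toric manifold $M$, the subgroups $\cN$ and $\cN+H(J)$ are ideals of $\cG(P,\lambda)$, and $\Theta$ induces ring isomorphisms
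\[
\KO_T^0(M)\;\cong\;\cG/\cN\qquad\text{and}\qquad
\KO^0(M)\;\cong\;\cG/\big(\cN+H(J)\big).
\]
Complexification corresponds to $\cl$, and realification to $H$.
\end{thm}
\begin{proof}
Given $b\in\Lambda^-$, write $b=b_1+b_2$ as in Lemma \ref{bous}(iii). Then $H(b_1)=\Theta r(b_1)=0$, and $H(b_2)=\iota(b_2)$ by Lemma \ref{key}. So $\iota(b)-H(b)=\iota(b_1)$, and $\cN=\iota(\ker r)$. By \eqref{rules}, $\ker r$ is closed under multiplication by $c(\KO_T^0(M))$. Lemma \ref{image} and Proposition \ref{disc} now show that $\cN$ is an ideal.

Given $g\in\cG$, Lemma \ref{image} provides $\xi$ with $c\xi=\cl(g)$. Then $g-\Theta\xi=\iota(b)$ for some $b$, so $g\equiv\Theta(\xi+r(b))$ modulo $\cN$. Thus $\KO_T^0(M)\to\cG/\cN$ is onto.

Now suppose that $\Theta\xi=\iota(b_1)$, where $r(b_1)=0$. Then $c\xi=0$, so Lemma \ref{bous}(i) gives $\xi=e^2\xi'=r(b_2)$, where $b_2=zc\xi'$. Since $r'(b_2)=r(z^{-1})\xi'=0$, Lemma \ref{key} gives
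\[
\iota(b_2)=H(b_2)=\Theta\xi=\iota(b_1).
\]
So $b_2-b_1$ lies in $(1-\tau)\Lambda$, on which $r$ vanishes. Hence $\xi=r(b_1)=0$. This proves the first isomorphism, and the second follows from Proposition \ref{forget}.
\end{proof}

The other degrees require no new ideas, because toric manifolds are closed under products. The lattice $\Pi$ of $M\times M'$ is the product of the two lattices. A form for $M$ pulls back to $M\times M'$ by replacing each $\chi$ with $(\chi,0)$, and using the matrix $\Phi_v$ at every vertex $(v,v')$. This operation commutes with $\Theta$.

We let $R^i$ be the quotient of $\cG/(\cN+H(J))$, formed for $M\times(S^2)^i$, by the subgroup generated by the pullbacks along the $i$ projections that omit one sphere. Pulling back to $M\times(S^2)^{i+j}$ and taking Kronecker products gives pairings $R^i\otimes R^j\to R^{i+j}$. We write $\zeta_j$ for the Hopf bundle on the $j$th sphere.

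\begin{thm}\label{graded}
For every toric manifold $M$, there is an isomorphism of graded rings
\[
\bigoplus_{i\geq0}R^i\;\cong\;\bigoplus_{i\geq0}\KO^{-2i}(M).
\]
The class $e^2$ is represented by $H(\zeta_1-1)$, and $y$ by any virtual form for $(S^2)^4$ whose class in $K^0$ is $\prod_j(\zeta_j-1)$. The even part of $\KO^*(M)$ is obtained by inverting $y$. The odd part is given by $\KO^{-2i-1}(M)=eR^i\cong R^i/\im H$ and periodicity, with products $(e\xi)\xi'=e(\xi\xi')$ and $(e\xi)(e\xi')=e^2\xi\xi'$.
\end{thm}
\begin{proof}
The group $\KO^0(M\times(S^2)^i)$ splits naturally into summands $\KO^{-2|I|}(M)$, for $I\subseteq[i]$. The pullbacks span those with $I\neq[i]$. So Theorem \ref{main} identifies $R^i$ with $\KO^{-2i}(M)$, and the pairings with the usual products. We have $e^2=r(z)$, and $y$ is characterised in $\KO^{-8}$ of a point by $c(y)=z^4$. The odd part is described by Lemma \ref{bous}(i).
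\end{proof}

\section{Multiplication Tables}\label{tables}

We conclude by converting Theorem \ref{main} into a finite presentation, and showing how to compute its data. By Theorem \ref{graded} and periodicity, it suffices to treat degree $0$ for the manifolds $M\times(S^2)^i$ with $i\leq6$.

The group $\cl(\cG)/(1+\tau)\Lambda$ is a subgroup of $\tate^0(M)$, by Proposition \ref{kt}, and is therefore finite. We choose $w_1,\dots,w_s$ in $\cG$ whose classes $a_\alpha=\cl(w_\alpha)$ form a basis for it over $\bZ/2$. We may then write
\[
a_\alpha a_\beta=\sum_\gamma n_{\alpha\beta}^\gamma a_\gamma+(1+\tau)u_{\alpha\beta},
\]
with $n_{\alpha\beta}^\gamma\in\{0,1\}$ and $u_{\alpha\beta}\in\Lambda$. We let $b_{\alpha\beta}\in\Lambda^-$ represent the discriminant of
$w_\alpha w_\beta-\sum_\gamma n_{\alpha\beta}^\gamma w_\gamma-H(u_{\alpha\beta})$,
and use the same symbols for images in $K^0(M)$ and $\KO^0(M)$.

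\begin{thm}\label{table}
As an abelian group, $\KO^0(M)$ is generated by the $w_\alpha$ and the image of the homomorphism $r\colon\Lambda/J\to\KO^0(M)$. A complete set of relations is given by $2w_\alpha=r(a_\alpha)$, together with $r(b)=0$ for those $b\in\Lambda^-$ such that $H(b)$ has zero discriminant. The products are
\begin{gather*}
w_\alpha w_\beta=\sum_\gamma n_{\alpha\beta}^\gamma w_\gamma+r(u_{\alpha\beta}+b_{\alpha\beta}),\\
w_\alpha\,r(u)=r(a_\alpha u),\qquad r(u)\,r(u')=r\big(u(u'+\tau u')\big).
\end{gather*}
\end{thm}
\begin{proof}
By Lemmas \ref{bous}(ii) and \ref{image} and Proposition \ref{forget}, the $w_\alpha$ form a basis for $W^0(M)$. The relations $2w_\alpha=r(a_\alpha)$ therefore describe the extension of $W^0(M)$ by $\im r$.

The kernel of $r$ on $K^0(M)$ is $z^{-1}c(\KO^{-2}(M))$. By Proposition \ref{forget}, it is the image of the kernel of $r$ on $\Lambda$. Since $\Theta$ is injective, the latter consists of those $b\in\Lambda^-$ with $H(b)=0$. This proves the additive statement.

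The first product holds because $\iota(b_{\alpha\beta})\equiv H(b_{\alpha\beta})$ modulo $\cN$. The others follow from \eqref{rules}.
\end{proof}

To use this theorem we must be able to write down matchings and forms. Suppose that $[E]=[E']$, and choose a $v$-adapted permutation matrix $\pi_v\colon E\to E'$ at each vertex. A family of $v$-adapted matrices $U_v$ is a matching precisely when the elements $\varphi_v=\Det_v(\pi_v^{-1}U_v)$ satisfy
\begin{equation}\label{signs}
\varphi_v-\varphi_w=\sum_{\mu\in\Pi_F}t^\mu\otimes
\frac{\det\pi_w[F,\mu]}{\det\pi_v[F,\mu]}
\quad\text{in }\Lambda_F\otimes\Cx
\end{equation}
for every edge $F$ with ends $v$ and $w$. The right-hand side has coefficients $\pm1$, and is unchanged if a constant block is added to every $\pi_v$.

By Lemma \ref{flat}(i), these equations have a solution. By Lemma \ref{split} they separate into one system for each face $G$, with unknowns in $N_G\otimes\Cx$ at the vertices of $G$. Setting one unknown equal to zero and propagating along a spanning tree gives a solution $\varphi^0$ with coefficients $\pm1$. After adding to both sides a list containing its support, we obtain a matching by signed permutation matrices.

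Now take $E'=-E$, where $[E]\in\Lambda^+$. Every element of $\Lambda^+$ is the class of such a list, modulo norms. We choose the $\pi_v$ to be symmetric, by pairing each nonzero weight with its negative and fixing the zero weights. Then $\tau\varphi^0$ also solves \eqref{signs}, so
\[
\varphi^0-\tau\varphi^0=b\otimes(-1)
\]
for some $b\in\Lambda$, which is determined modulo $2$. Applying $1+\tau$ shows that $(1+\tau)b$ is divisible by $2$.

\begin{prop}\label{construct}
The class $[E]$ lies in $\cl(\cG)$ if and only if $\frac12(1+\tau)b$ maps to zero in $\tate^0(M)$. In that case, some list $E\oplus E_0\oplus-E_0$ carries an explicit form, given by monomial matrices whose nonzero entries are roots of unity.
\end{prop}
\begin{proof}
By Proposition \ref{kt}, the condition says that $\frac12(1+\tau)b$ is a norm in $\Lambda$. Equivalently, $b$ may be altered modulo $2$ so as to lie in $\Lambda^-$.

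If $[E]\in\cl(\cG)$, then \eqref{stable} provides a form, and hence a $\tau$-invariant solution $\varphi^0+\exp\theta$ of \eqref{signs}. So $\tau\theta-\theta=\frac12b+u$ for some $u\in\Lambda$, and $b+2u\in\Lambda^-$.

Conversely, if $b\in\Lambda^-$, then $\varphi=\varphi^0+b\otimes\sqrt{-1}$ is a $\tau$-invariant solution. We add a list $E_0\oplus-E_0$ containing its support, and extend each $\pi_v$ by $H_+$. As in the proof of Proposition \ref{disc}, there are diagonal matrices $B_v$, whose entries are roots of unity, such that $(1+\tau)\Det_vB_v=\varphi_v$. The matrices $B_v\pi_vB_v$ are symmetric and satisfy \eqref{signs}, so they define a form.
\end{proof}

All the data in Theorem \ref{table} can now be found in finitely many steps. The triangular basis in the proof of Proposition \ref{kt} computes $K^0(M)$ and its finite Tate groups. Lifting a Tate class to $\Lambda^\pm$, or expressing a norm as $(1+\tau)u$, requires a solution of integral linear equations. These are known to be solvable, so a solution is found by admitting sufficiently many monomials.

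Applying Proposition \ref{construct} to each class in $\tate^0(M)$ yields the $w_\alpha$. Every discriminant is then obtained from determinants of monomial matrices, and is converted into an element of $\Lambda^-$ by \eqref{tateiso}. Finally, the condition $H(b)=0$ depends only on the class of $b$ in the finite group $\Lambda^-/(1-\tau)\Lambda$.

\begin{exa}
The simplest nonzero discriminant occurs for $M=S^2$, where $P$ is an interval with ends $v_1$ and $v_2$, and $\lambda=(1,-1)$. Let $\chi=(\frac12,\frac12)$ and $\chi'=(-\frac12,\frac12)$. Then $b=t^\chi-t^{\chi'}$ lies in $\Lambda^-$, and maps to a generator of the reduced $K$-theory of $S^2$. All four of $\pm\chi$ and $\pm\chi'$ have the same image in $\Pi_P$. So
\[
U_{v_1}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\text{and}\qquad
U_{v_2}=\begin{pmatrix}1&0\\0&1\end{pmatrix}
\]
define a matching $(\chi,-\chi)\to(\chi',-\chi')$. The form $U^tH_+U$ equals $-H_+$ at $v_1$ and $H_+$ at $v_2$, so $H(b)$ has discriminant $b\otimes(-1)$. This is nonzero, because $b$ is not divisible by $2$ in $K^0(S^2)$. We recover the class $e^2$, as the sign forced on $U_{v_1}$ by the edge condition \eqref{edge}.
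\end{exa}

It would be interesting to express the terms $b_{\alpha\beta}$ in closed form, using the cohomology of the full subcomplexes that appear in \cite{CCP}. We leave this question open.

\begin{thebibliography}{99}

\bibitem{A+} L.~Astey, A.~Bahri, M.~Bendersky, F.~R.~Cohen, D.~M.~Davis, S.~Gitler, M.~Mahowald, N.~Ray and R.~Wood, \emph{The $KO^*$-rings of $BT^m$, the Davis--Januszkiewicz spaces and certain toric manifolds}, J. Pure Appl. Algebra 218 (2014), 303--320.

\bibitem{At} M.~F.~Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford 17 (1966), 367--386.

\bibitem{ABS} M.~F.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology 3, suppl.~1 (1964), 3--38.

\bibitem{AS} M.~F.~Atiyah and G.~B.~Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969), 1--18.

\bibitem{BB} A.~Bahri and M.~Bendersky, \emph{The $KO$-theory of toric manifolds}, Trans. Amer. Math. Soc. 352 (2000), 1191--1202.

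\bibitem{Bo} A.~K.~Bousfield, \emph{On the $2$-primary $v_1$-periodic homotopy groups of spaces}, Topology 44 (2005), 381--413.

\bibitem{CCP} L.~Cai, S.~Choi and H.~Park, \emph{On the $KO$-groups of toric manifolds}, Algebr. Geom. Topol. 20 (2020); arXiv:1903.08423.

\bibitem{CR} Y.~Civan and N.~Ray, \emph{Homotopy decompositions and $K$-theory of Bott towers}, $K$-Theory 34 (2005), 1--33; arXiv:math/0408261.

\bibitem{DKU} J.~Dasgupta, B.~Khan and V.~Uma, \emph{Equivariant $K$-theory of quasitoric manifolds}, arXiv:1805.11373.

\bibitem{DJ} M.~W.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{Do} A.~Dobson, PhD thesis, University of Manchester.

\bibitem{Fu} M.~Fujii, \emph{$K_O$-groups of projective spaces}, Osaka J. Math. 4 (1967), 141--149.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

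\bibitem{LLX} H.~Liu, T.~Liu and G.~Xu, \emph{A fan algorithm for Chow--Witt rings of smooth projective toric varieties}, arXiv:2609.26082.

\bibitem{RK} I.~Rosu, \emph{Equivariant $K$-theory and equivariant cohomology}, with an appendix by A.~Knutson and I.~Rosu, Math. Z. 243 (2003), 423--448.

\bibitem{SU} P.~Sankaran and V.~Uma, \emph{$K$-theory of quasi-toric manifolds}, arXiv:math/0504107.

\bibitem{Se} G.~B.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES 34 (1968), 129--151.

\bibitem{Zi} M.~Zibrowius, \emph{$KO$-rings of full flag varieties}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1208.1497.

\end{thebibliography}

\end{document}
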